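\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of Demchenko's formula for the wave equation\\
with Cauchy data on the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Demchenko's formula recovers a solution of the wave equation, in any dimension
$n\ge2$, from its Cauchy data on a bounded part of a time-like boundary. We give
a short elementary proof. The kernel of the formula turns out to be the residue
of a product of two heat kernels, and all its required properties can be read
off from this. The formula itself is then the flux balance of a divergence-free
vector field.
\end{abstract}

\section{The theorem}

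Let $n\ge2$ and $m=(n-1)/2$. Points of $\R^n$ are written $(x,y)$, with
$x\in\R^{n-1}$ and $y\in\R$, and $x^2=\sum_j x_j^2$. The operators $\nabla$,
$\operatorname{div}$ and $\Delta=\Delta_x+\partial_y^2$ act in $(x,y)$. Let
\[
 \Omega=\{(x,y): y<Y(x)\},\qquad Y\in C^\infty(\R^{n-1}),\qquad
 |Y(x)|\le C_1+C_2|x|,\quad C_2<1 .
\]
Let $\nu$ be the outward unit normal and $d\sigma$ the surface measure on
$\partial\Omega$. Fix $(x^*,y^*)\in\Omega$ and $t^*\in\R$, and put
\[
 K=\{(x,y): y-y^*\ge|x-x^*|\},\qquad T_\pm(x)=t^*\pm(Y(x)-y^*).
\]
Let $S$ be a bounded, relatively open subset of $\partial\Omega$ that contains
$K\cap\partial\Omega$ and satisfies $y>y^*$ on $\overline S$.

For $h>0$ let $\varphi$ be the smooth solution in $\R^n$ of
\begin{equation}\label{phi}
 \Delta\varphi=0,\qquad \varphi(x,0)=(\pi h)^{-m}e^{-x^2/h},\qquad
 \partial_y\varphi(x,0)=0 .
\end{equation}
(Its existence and uniqueness are proved below.) Demchenko's kernel is
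\begin{equation}\label{w}
 w(x,y,t)=\frac1\pi\int_0^{\pi/2}\varphi\bigl(x,\sqrt{y^2-t^2}\,\sin s\bigr)\,ds,
 \qquad y\ge|t| .
\end{equation}
Put $w^*(x,y,t)=w(x-x^*,y-y^*,t-t^*)$.

\begin{theorem}[Demchenko {\cite[Theorem 1]{D18}}]
If $u\in C^2(\overline\Omega\times\R)$ and $\partial_t^2u=\Delta u$, then
\begin{equation}\label{main}
 u(x^*,y^*,t^*)=\frac12\sum_\pm u\bigl(x^*,Y(x^*),T_\pm(x^*)\bigr)
 +\lim_{h\to0}I_h,
\end{equation}
where
\[
 I_h=\int_S d\sigma\int_{T_-(x)}^{T_+(x)}
 (u\,\partial_\nu w^*-w^*\,\partial_\nu u)\,dt .
\]
\end{theorem}

\paragraph{Previous work.}
Uniqueness in this ill-posed problem follows from Holmgren's theorem, and
reconstruction in a half-space goes back to Courant \cite{CH}. The only proof of
\eqref{main} in all dimensions that I know of is that of \cite{D18}. It has
three stages.
\begin{enumerate}
\item The function $\varphi$ is built by pairing the distributional fundamental
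solution of an auxiliary wave equation with a complexified Gaussian. Its decay
follows from the support of that distribution and a Fourier estimate of its
order.
\item The wave equation for $w$ is checked by differentiating \eqref{w} and
integrating by parts. The expressions involved contain negative powers of
$y^2-t^2$, so the continuity and decay of the derivatives of $w$ up to $y=|t|$
need further arguments.
\item Green's formula is applied in a Lipschitz domain in space-time with two
characteristic faces. This is done for $Y>y^*$ everywhere, and the general case
is then treated by modifying $\Omega$.
\end{enumerate}

The related papers \cite{D16,D19,D20} concern $n=2$. In \cite{D16} the
half-plane is treated by the Fourier method, with a different kernel. In
\cite{D19} the half-plane with a potential is treated by an eigenfunction
expansion, and the decay of the kernel comes from a contour integral of the
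resolvent. In \cite{D20} the planar kernel is written as an integral of complex
plane waves over a circle. Section~2 of \cite{D20} also outlines the Green's
formula argument, attributing it to \cite{D18} and to a companion paper that I
have not seen.

\paragraph{What is new.}
We prove the same theorem, with the same kernel, by a simpler argument. The main
new point is the residue formula \eqref{res}, which holds in every dimension and
replaces stages 1 and 2. It shows at once that $w$ is a smooth solution of the
wave equation on all of $\R^{n+1}$, and it reduces the decay of $w$ and $\nabla w$
to the inequality $\cos\theta\le1$. No decay estimate for $\varphi$ is needed.
Stage 3 is replaced by the divergence theorem between two graphs in $\R^n$, with
no case distinction.

The proof uses calculus, Cauchy's integral formula and the analyticity of
harmonic functions. It uses no distributions, Fourier transforms or facts about
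wave propagation. It also gives the rate $O(h)$ in \eqref{main} and a closed
form of the kernel for $n=3$ (Section~\ref{remarks}).

The strategy of pairing $u$ with a localized solution and cutting off outside
$K$ is Demchenko's. The computation \eqref{div} is that of Riemann's method
\cite[Ch.~V]{CH}. The idea of writing a Riemann function as a loop integral in
an auxiliary complex time goes back to Fock \cite{F}.

\section{The kernel is a residue}

For $\Re z>0$ and $\zeta\ne0$ put
\[
 g_z(x)=(\pi z)^{-m}e^{-x^2/z},\qquad
 p_\zeta(y,t)=\zeta^{-1}e^{-(y^2-t^2)/\zeta},
\]
with the principal branch of the power. Direct differentiation gives the heat
equations
\begin{equation}\label{heat}
 \Delta_x g_z=4\,\partial_z g_z,\qquad
 (\partial_y^2-\partial_t^2)\,p_\zeta=4\,\partial_\zeta p_\zeta .
\end{equation}

\begin{lemma}
Let $\gamma$ be any loop in $\{\Re z>0\}\setminus\{h\}$ that winds once
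counterclockwise around $h$. Then
\begin{equation}\label{res}
 w(x,y,t)=\frac1{4\pi i}\oint_\gamma g_z(x)\,p_{z-h}(y,t)\,dz .
\end{equation}
This formula extends $w$ to a smooth function on $\R^{n+1}$, and
\begin{itemize}
\item[\rm(a)] $\partial_t^2w=\Delta w$;
\item[\rm(b)] $w(x,y,\pm y)=\frac12 g_h(x)$;
\item[\rm(c)] for every compact set $Z\subset\{|t|\le y<|x|\}$ there is $c>0$
such that $|w|+|\nabla w|=O(e^{-c/h})$ uniformly on $Z$ as $h\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
The solution of \eqref{phi} is
\begin{equation}\label{series}
 \varphi(x,y)=\sum_{k\ge0}\frac{(-4y^2)^k}{(2k)!}\,\partial_h^k g_h(x).
\end{equation}
Indeed, for fixed $h$, Cauchy's estimate gives
$|\partial_h^kg_h(x)|\le C\,k!\,(2/h)^k$ for $x$ in any bounded subset of
$\C^{n-1}$. Since $k!/(2k)!\le1/k!$, the series converges locally uniformly in
$\C^n$. So it may be differentiated termwise, and it satisfies \eqref{phi} by
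\eqref{heat}. There is no other solution, because harmonic functions are real
analytic and \eqref{phi} determines all derivatives at $y=0$.

Insert \eqref{series} in \eqref{w}. Wallis' integral
$\frac1\pi\int_0^{\pi/2}\sin^{2k}s\,ds=\frac{(2k)!}{2\cdot4^k(k!)^2}$ gives
\[
 w=\frac12\sum_{k\ge0}\frac{(t^2-y^2)^k}{k!}\cdot\frac{\partial_h^kg_h(x)}{k!},
 \qquad\text{while}\qquad
 p_{z-h}=\sum_{k\ge0}\frac{(t^2-y^2)^k}{k!}\cdot\frac1{(z-h)^{k+1}} .
\]
So \eqref{res} is Cauchy's formula for the derivatives of $z\mapsto g_z(x)$ at
$h$. Its right side is smooth in $(x,y,t)\in\R^{n+1}$, because the integrand is.

\smallskip
(a) By \eqref{heat},
$(\Delta-\partial_t^2)(g_z\,p_{z-h})=4\,\partial_z(g_z\,p_{z-h})$, and a
derivative integrates to zero over a loop.

\smallskip
(b) For $t=\pm y$ we have $p_{z-h}=1/(z-h)$. Apply Cauchy's formula.

\smallskip
(c) Choose $\rho\in(0,1)$ with $y\le\rho|x|$ on $Z$. Put $a=x^2$ and
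$b=y^2-t^2$, so that $0\le b\le\rho^2a$ on $Z$. The map $q\mapsto z=h/(1-q)$
sends the unit disc conformally onto $\{\Re z>h/2\}$ and sends $0$ to $h$. We may
therefore take for $\gamma$ the image of the circle $q=\rho e^{i\theta}$. On it
\[
 \frac1z=\frac{1-q}{h},\qquad \frac1{z-h}=\frac{1-q}{hq},\qquad
 \frac{dz}{z-h}=\frac{i\,d\theta}{1-q},
\]
and \eqref{res} becomes
\begin{equation}\label{circle}
 w=\frac1{4\pi(\pi h)^m}\int_0^{2\pi}(1-q)^{m-1}e^{-\Phi/h}\,d\theta,
 \qquad \Phi=(1-q)\Bigl(a+\frac bq\Bigr).
\end{equation}
Since $a\rho-b/\rho\ge0$ and $\cos\theta\le1$,
\[
 \Re\Phi=a-b-\Bigl(a\rho-\frac b\rho\Bigr)\cos\theta
 \ \ge\ (1-\rho)\Bigl(a+\frac b\rho\Bigr)
 \ \ge\ (1-\rho)\min_Z x^2=:2c>0 .
\]
Applying $\nabla$ to \eqref{circle} only inserts the factor
$-\nabla\Phi/h=O(1/h)$. Hence
$|w|+|\nabla w|=O(h^{-m-1}e^{-2c/h})=O(e^{-c/h})$ on $Z$.
\end{proof}

\section{Proof of the theorem}

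Translate so that $(x^*,y^*,t^*)=0$; then $w^*=w$ and $T_\pm=\pm Y$. The set $S$
is the graph of $Y$ over a bounded open set $U\subset\R^{n-1}$, with $0\in U$ and
$Y>0$ on $\overline U$. Let
\[
 D=\{(x,y): x\in U,\ 0<y<Y(x)\}.
\]

\paragraph{A divergence-free field.}
Let $e_y$ be the unit vector in the $y$ direction. On $\overline D$ define
\[
 M(x,y)=\frac12\sum_\pm u(x,y,\pm y),\qquad
 F(x,y)=\int_{-y}^{y}(u\nabla w-w\nabla u)\,dt+g_h(x)M(x,y)\,e_y .
\]
Both are of class $C^1$. By (a), $u\Delta w-w\Delta u=\partial_t(uw_t-wu_t)$. By
(b), on $t=\pm y$ we have $w=g_h/2$ and hence $w_y\pm w_t=0$. Leibniz's rule now
gives
\begin{equation}\label{div}
\begin{split}
 \operatorname{div}\int_{-y}^{y}(u\nabla w-w\nabla u)\,dt
 &=\bigl[uw_t-wu_t\bigr]_{t=-y}^{t=y}+\sum_\pm\bigl[uw_y-wu_y\bigr]_{t=\pm y}\\
 &=\sum_\pm\bigl[u\,(w_y\pm w_t)-w\,(u_y\pm u_t)\bigr]_{t=\pm y}
 =-g_h\,\partial_yM .
\end{split}
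\end{equation}
That is, $\operatorname{div}F=0$.

\paragraph{Its flux.}
If $(x,y)\in K\cap\overline\Omega$, then $|x|\le y\le Y(x)$, so
$(x,Y(x))\in K\cap\partial\Omega\subset S$ and $x\in U$. Thus
$K\cap\overline\Omega$ is a compact subset of $U\times\R$. Choose
$\chi\in C_c^\infty(U\times\R)$ equal to $1$ on an open set
$N\supset K\cap\overline\Omega$. The field $\chi F$ vanishes for $x$ near
$\partial U$, so no regularity of $\partial U$ is needed to apply the divergence
theorem between the graphs $y=0$ and $y=Y(x)$:
\begin{equation}\label{flux}
 \int_S\chi F\cdot\nu\,d\sigma-\int_U(\chi F)(x,0)\cdot e_y\,dx
 =\int_D\nabla\chi\cdot F\,dx\,dy .
\end{equation}
On the compact set $\overline D\setminus N$ we have $0\le y<|x|$, so
$F=O(e^{-c/h})$ there by (b) and (c). On $N$ both $\nabla\chi$ and $1-\chi$
vanish. Up to an error $O(e^{-c/h})$, we may therefore replace $\chi$ by $1$
throughout \eqref{flux}.

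Now $F(x,0)=g_h(x)u(x,0,0)\,e_y$. On $S$, the first term of $F$ has flux $I_h$,
and $e_y\cdot\nu\,d\sigma=dx$. So \eqref{flux} reads
\begin{equation}\label{final}
 I_h=\int_U g_h(x)\bigl[u(x,0,0)-M(x,Y(x))\bigr]\,dx+O(e^{-c/h}).
\end{equation}
The bracket is bounded and continuous on the open set $U\ni0$, and the Gaussians
$g_h$ form an approximate identity. Hence $I_h\to u(0,0,0)-M(0,Y(0))$, which is
\eqref{main}. \qed

\section{By-products}\label{remarks}

These remarks are not needed for the theorem. We keep $(x^*,y^*,t^*)=0$.

\paragraph{Rate of convergence.}
Let $f(x)$ be the bracket in \eqref{final}. It is bounded on $U$ and $C^2$ near
$0$, so $f(x)=f(0)+\nabla_x f(0)\cdot x+O(x^2)$ on $U$. Over $\R^{n-1}$ we have
$\int g_h=1$, $\int x\,g_h=0$ and $\int x^2g_h=mh$, and the complement of $U$
contributes exponentially little to these integrals. Thus $I_h=f(0)+O(h)$.

\paragraph{Weaker hypotheses and obstacles.}
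The proof of \eqref{main} uses only $Y\in C^1$. The growth condition on $Y$
serves only to guarantee that a bounded $S$ exists.

The extension to media with obstacles away from $K$, noted at the end of
\cite{D18}, also follows. Suppose that $u$ is a $C^2$ solution only on
$(G\cap\overline\Omega)\times\R$, where $G$ is an open set containing
$K\cap\overline\Omega$ and $\overline S$. Choose $\chi$ with support in $G$ as
well, and extend $\chi F$ by zero. Then \eqref{flux} still holds. Keep the factor
$\chi(x,0)$ in its second integral. This factor equals $1$ near $x=0$, so the
limit is unchanged.

\paragraph{The kernel in three dimensions.}
For $n=3$ we have $m=1$, so the factor $(1-q)^{m-1}$ in \eqref{circle}
disappears. The integral then picks out the constant term of the Laurent series
in $q$ of $e^{-\Phi/h}=e^{(b-a)/h}\,e^{aq/h}\,e^{-b/(qh)}$. This term is
$e^{(b-a)/h}\sum_{k\ge0}(-ab/h^2)^k/(k!)^2$. Therefore
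\[
 w(x,y,t)=\frac1{2\pi h}\,e^{(y^2-t^2-x^2)/h}\,
 J_0\!\left(\frac{2|x|\sqrt{y^2-t^2}}{h}\right),\qquad y\ge|t|,
\]
where $J_0$ is the Bessel function of order zero.

\end{document}
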